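\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\an}{{\rm an}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
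\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Abelian varieties with fixed bad primes and arbitrary torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14H30, 14L15, 14G22}
\keywords{Abelian variety, torsion point, finite flat group scheme, semistable reduction, \'etale cover}

\begin{abstract}
Every finite abelian group is shown to lie in the Mordell--Weil group of an abelian variety over $\Q$ with good reduction outside any two given primes. Over a suitable fixed number field, we obtain the same conclusion for {\em semistable} abelian varieties, good outside a fixed finite set. The torsion comes from \'etale covers of curves, whose monodromy we find by point-pushing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\numberwithin{equation}{section}

A theorem of Raynaud \cite[3.1.1]{BBM} embeds every finite locally free commutative group scheme in an abelian scheme, Zariski locally on the base. Over $\Z$ no global embedding is possible, since Fontaine \cite{Fo} and Abrashkin \cite{Abr} proved that there is no non-zero abelian scheme. Suppose that we invert a finite set $S$ of primes. For the constant group scheme $\Z/m\Z$, the global problem is then the following. Is there, for {\em every} $m$, an abelian variety over $\Q$ with good reduction outside $S$ and a rational point of order $m$?

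The dimension must grow with $m$, as one sees by reducing modulo a good prime. If $S$ may vary, there is no difficulty: for $N$ prime, the torsion of $J_0(N)(\Q)$ is cyclic of order the numerator of $(N-1)/12$ by Mazur \cite{Maz}. For $S$ fixed, the cusps of the modular curves of level supported on $S$ supply torsion, but its order is governed by generalized Bernoulli numbers and nothing forces a given prime to divide it. We know of no $S$ for which the question had been answered affirmatively. It turns out that any two primes suffice.

\begin{theo}\label{two}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}[{\rm i)}]
\item Over a connected $\Z[1/pq]$-scheme, every finite commutative group scheme which is \'etale or of multiplicative type is a closed subgroup scheme of an abelian scheme.
\item For every finite abelian group $M$, there is an abelian variety $A_{/\Q}$, good outside $\{p,q\}$, with $M\subseteq A(\Q)$. One may arrange that no prime other than $2$, $p$ and $q$ divides the index of $M$ in $A(\Q)_{\rm tors}$.
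\end{enumerate}
\end{theo}

This may be compared with the theorem of Chenevier and Clozel \cite{CC} that every integer divides the degree of the maximal extension of $\Q$ unramified outside two given primes. Their result does not produce torsion points. A point of prime order $\ell\notin S$ requires a constituent of $A[\ell]$ which is unramified at $\ell$ itself.

Semistable abelian varieties are much more constrained. Over $\Z[1/N]$, there are none for $N=2,3,5,6,7,10,13$ and only those isogenous to powers of $J_0(11)$ for $N=11$, by \cite{BK1,Cal,Sch}. See \cite{BK3} for recent results and questions over other number fields. In the opposite direction, Keller and Pagano \cite{KP} and Chenal \cite{Che} have just constructed infinite \'etale towers of arithmetic surfaces. The curves in \cite{KP} become semistable over fixed local fields, but the covers have $2$-power degree and so account only for torsion at $2$. Our main result reaches all primes at once.

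\begin{theo}\label{main}
There are a number field $K$ and a finite set $S$ of primes with the following property. For every finite abelian group $M$, some semistable abelian variety $A_{/K}$, good outside $S$, satisfies $M\subseteq A(K)$.
\end{theo}

By \cite{Mil}, the conductor of $\Res_{K/\Q}A$ is $|d_K|^{2\dim A}$ times the norm of the conductor of $A$. The exponents of the latter are at most $\dim A$, by semistability. Hence:

\begin{cor}
There is a constant $C$ such that every finite abelian group lies in $A(\Q)$ for some abelian variety $A_{/\Q}$ of conductor at most $C^{\dim A}$.
\end{cor}

\begin{Rem} Several cases remain open.
\begin{enumerate}[i)]
\item We do not know whether Theorem \ref{two} holds with only one prime inverted. Our construction uses both primes in an essential way.
\item We do not obtain $K=\Q$ in Theorem \ref{main}, nor good reduction everywhere.
\item We say nothing about group schemes with biconnected constituents. No attempt is made to keep the dimension small.
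\end{enumerate}
\end{Rem}

\section{Overview of the paper}

The following conventions hold throughout. For a finite set $S$ of primes and a number field $F$, write $\cO_{F,S}$ for the ring of $S$-integers and $\Z_S=\cO_{\Q,S}$. Unless it is called semistable, a {\em curve} over a base is smooth and projective, with geometrically connected fibers. Covers need not be connected. A {\em $G$-cover} is a finite cover with an action of the finite group $G$, which is a $G$-torsor away from its branch locus. Analytic spaces are those of Berkovich, and $\cH(b)$ is the completed residue field at a point $b$. The symmetric group on $n$ letters is $\cS_n$.

An \'etale $\Z/m\Z$-cover of curves over $\cO_{F,S}$ gives an abelian scheme containing $\Z/m\Z$, so we look for \'etale covers with large Galois group. The covers must be \'etale in characteristics dividing their degree, and the usual specialization theorems do not provide this. In \S\ref{Par} we therefore use the construction of Parshin \cite{Par}. The $G$-covers of a curve $X$, branched at one moving point, are classified by a cover of $X$ which is \'etale wherever $|G|$ is invertible. For one fixed solvable group $G$, of order divisible only by $p$ and $q$, we show that the monodromy involves $\cS_{g-1}$, where $g$ is the genus of $X$. As in \cite{LV}, it is studied by means of point-pushing and Dehn twists. Fermat curves then give Theorem \ref{two}.

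For Theorem \ref{main}, we take $\{p,q\}=\{2,3\}$ and must bound the ramification of these covers independently of the genus. In \S\ref{Tow} we build a Golod--Shafarevich tower of curves $X_n$. The count of relations follows the idea of \cite{KP,Che}, namely to use branch points in a short interval so that there are few bad primes. What we add is a condition at $2$ and at $3$. There, every $X_n$ is glued from copies of finitely many affinoids, which meet in long annuli.

In \S\ref{Sem} we show that the length of the annuli leaves only finitely many possibilities for a $G$-cover on each affinoid. The Parshin covers of all the $X_n$ then split on the same \'etale neighborhoods, and this forces them to become semistable over one local field. The other bad primes are tame.

\section{Preliminaries}\numberwithin{equation}{subsection}

\subsection{Group schemes and isogenies}

\begin{lem}\label{mu}
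Let $Y\to X$ be a $\Z/m\Z$-torsor, where $X$ and $Y$ are curves over $\cO_{F,S}$. Then the Jacobian $J$ of $X$ contains $\Mu_m$, and an abelian scheme isogenous to $J$ contains $\Z/m\Z$.
\end{lem}

\proof
By \cite[Prop.\ 6.2.1]{Ray}, the torsor defines a homomorphism $\Mu_m\to\Pic_X$, compatibly with base change, and on a geometric fiber this construction is a bijection between torsors and homomorphisms. The image lies in $J$, since $\Pic_X/J=\Z$. If the kernel on some geometric fiber were $\Mu_r$ with $r>1$, the quotient $\Z/r\Z$-torsor would be trivial and that fiber of $Y$ would be disconnected. Hence we have a closed immersion. The dual of $J\to J/\Mu_m$ has kernel $\Z/m\Z$. \qed

\begin{Rem}\label{weil}
Let $T'\to T$ be finite, \'etale and surjective and let $B$ be a projective abelian scheme over $T'$. Then $\Res_{T'/T}B$ is an abelian scheme. If $\cM$ is a finite group scheme over $T$ and $\cM_{T'}\subseteq B$, then $\cM\subseteq\Res_{T'/T}\cM_{T'}\subseteq\Res_{T'/T}B$. Weil restriction along an extension of number fields unramified at all finite places preserves semistability, since inertia then acts on the induced Tate module through its actions on the conjugate summands.
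\end{Rem}

The next lemma is proved by moving through an isogeny class until Faltings's finiteness theorem stops us, as in \cite[Lemma 5.2, Prop.\ 6.1.2]{BK2}. The height of \'etale isogenies is used similarly in \cite{Lu}.

\begin{lem}\label{walk}
Let $B_{/\Q}$ be good outside $S$ and let $M$ be a finite subgroup of $B(\Q)$. Then some $A$ isogenous to $B$ has a copy of $M$ in $A(\Q)_{\rm tors}$, of index divisible only by primes in $S\cup\{2\}$.
\end{lem}

\proof
Suppose that an odd prime $\ell\notin S$ divides the index of $M$ in $D=B(\Q)_{\rm tors}$. Then $M$ lies in a subgroup of index $\ell$ in $D$. Every subgroup of a finite abelian group is isomorphic to a quotient, so $D/D_0$ contains a copy of $M$ for some $D_0$ of order $\ell$. Thus $(B/D_0)(\Q)$ contains a copy of $M$.

Since $\ell$ is odd, $D_0$ injects into the reduction at $\ell$. Hence $B\to B/D_0$ is \'etale on N\'eron models, over $\Q$ and over any extension. By \cite[Lemma 5]{Fal}, the stable Faltings height increases by $\frac12\log\ell$. There are only finitely many isomorphism classes in the isogeny class \cite{Fal,Zar}, so this step can be repeated only finitely often. \qed

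\subsection{Tame covers}

\begin{lem}\label{abh}
Let $\cP$ be a regular semistable curve over $\Z_v$ and $\Sigma$ a finite set of disjoint sections. Let $Y$ be a smooth cover of the generic fiber, \'etale outside $\Sigma$. Assume that $Y$ is tamely ramified along $\Sigma$ and along the components of the special fiber, with all indices dividing an integer $e$ prime to $v$. Put $k=\Q_v(v^{1/e})$.
\begin{enumerate}[{\rm i)}]
\item The normalization of $\cP$ in $Y_k$ is semistable over $\cO_k$.
\item The fiber of $Y_k$ over any section of $\cP$ disjoint from $\Sigma$ is unramified over $k$.
\end{enumerate}
\end{lem}

\proof
The special fiber and $\Sigma$ form a divisor with normal crossings. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the normalization is \'etale locally a disjoint union of quotients of the cover obtained by taking $e$-th roots of the branches of this divisor. At a smooth point off $\Sigma$, it is therefore \'etale over $\cP_{\cO_k}$, which gives (ii). At a point of $\Sigma$ with equation $x=0$, it is smooth, with parameter $x^{1/a}$ for some $a\,|\,e$. At a node $xy=v$, it is the quotient of $x'y'=v^{1/e}$ by a subgroup of $\Mu_e$ acting with opposite weights, and this is again a node. \qed

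\medskip

We record a standard consequence of the theory of admissible covers.

\begin{lem}\label{adm}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $F$ of characteristic zero and separably closed residue field. Assume that $|G|$ is invertible in $R$. Let $\cC$ be a semistable curve over $R$ with smooth generic fiber and $t$ a section of its smooth locus. Then every $G$-torsor on $\cC_{\overline F}-\{t\}$ is defined over $F(\pi^{1/|G|})$.
\end{lem}

\proof
After a finite extension of $R$, the torsor extends to an admissible $G$-cover of $\cC$. Its special fiber descends to the residue field of $R$, the residue extension being purely inseparable. An admissible cover of the special fiber lifts uniquely, once a $j$-th root of $\pi^a$ is chosen for each node $xy=\pi^a$ at which the index is $j$; see \cite{Wew} or \cite{ACV}. Each $j$ divides $|G|$, so these roots lie in $R[\pi^{1/|G|}]$. By uniqueness, the lift over that ring is a model of the given torsor. \qed

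\subsection{Analytic covers}

In this subsection, $k$ is a finite extension of $\Q_v$. The first lemma is the solvable case of a theorem of L\"utkebohmert \cite{Lut}.

\begin{lem}\label{ann}
For each finite solvable group $G$, there is a $\theta<1$ in $|\Q_v^\times|$ with the following property. Over any complete algebraically closed field containing $\Q_v$, a $G$-torsor on the annulus $\theta\tau\le|x|\le\tau/\theta$ restricts on the circle $|x|=\tau$ to a disjoint union of covers $y^j=x$.
\end{lem}

\proof
Use induction on $|G|$. Passing to a component, we may assume that the torsor is connected. A quotient of $G$ of prime order $r$ gives a cover $y^r=u$, where $u$ is a unit, since the ring of the annulus is principal. Write $u=cx^i(1+h)$, where $h$ has norm less than $1$ and no constant term. Fix $\lambda<|r|^2$ in $|\Q_v^\times|$ and shrink the annulus by the factor $\lambda$ at both ends. Now $|h|\le\lambda$, so $1+h$ is an $r$-th power. Over the smaller annulus, the cyclic cover is therefore split or isomorphic to $y^r=x$. Its components are annuli whose logarithmic width is at least $1/r$ times that of the smaller annulus. If $\theta$ is small enough, the induction hypothesis applies to them. \qed

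\begin{Not}
Let $X$ be a curve over $k$ and $b$ a point of $X^{\an}$. Write $\Omega$ for a completed algebraic closure of $\cH(b)$ and $t$ for the resulting point of $X(\Omega)$. A {\em neighborhood} of $t$ is a connected affinoid neighborhood $V$ of a point $b'$ over $b$, in a space \'etale over $X^{\an}$, together with a lift of $t$ to $b'$. By \cite[Thm.\ 3.4.1]{Ber}, the germs of neighborhoods correspond to the finite extensions of $\cH(b)$ in $\Omega$.
\end{Not}

\begin{lem}\label{spread}
Let $E$ be a $k$-affinoid and $V$ a neighborhood of $t$. A section over $E_\Omega$ of a finite \'etale cover of $E\times V$ extends over $E\times V'$, for some smaller neighborhood $V'$.
\end{lem}

\proof
The section is defined over a finite extension of $\cH(b')$, which we may take to be $\cH(b')$. Its image is open and closed in the fiber of the cover over $b'$. Separate it from its complement in that fiber by disjoint open sets. By compactness, they contain everything above a smaller neighborhood. We obtain an open and closed part of the cover which has degree one along the fiber and so, after shrinking again, everywhere. \qed

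\begin{lem}\label{unif}
Let $\{Y_i\to X\}$ be a family of finite \'etale covers of a curve over $k$. Suppose that, for each $b$ in $X^{\an}$, one neighborhood splits all the $Y_i$. Then there is a finite extension $k'/k$ whose inertia group acts unipotently on $H^1(Y_{i,\overline k},\Q_\ell)$ for all $i$, where $\ell\ne v$.
\end{lem}

\proof
The residue field of the scheme point under $b$ is dense in $\cH(b)$. By Krasner's lemma, we may therefore take the given neighborhood inside $Z_b^{\an}$ for some finite, possibly ramified, cover $Z_b\to X$. By compactness, the interiors of the images of finitely many of these neighborhoods cover $X^{\an}$. Let $Z\to X$ be a Galois cover dominating the corresponding $Z_b$. Using the Galois action, we see that $Z^{\an}$ has a finite affinoid covering on whose members all the $Y_i\times_XZ$ are split.

This covering is induced by a Zariski covering of a formal model of $Z$ by \cite{BL}. Over some finite extension $k'$, that model is dominated by a semistable one, $\cZ$. The transition functions of $Y_i\times_XZ$ are locally constant permutations, so it extends to a finite \'etale cover of $\cZ$, which is semistable. Thus the inertia group of $k'$ is unipotent on its first cohomology, and that contains the first cohomology of $Y_i$. \qed

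\section{Parshin covers}\label{Par}

\subsection{Monodromy}

\begin{Not}\label{G}
Fix distinct primes $p$ and $q$. Let $T$ be the group of upper unitriangular $3\times3$ matrices over $\F_p$, with generators $\alpha$ and $\beta$ whose commutator $z$ generates the center. Put $W=(1-z)\F_q[T]$ and $G=W\rtimes T$.
\end{Not}

The group $G$ is solvable and its order is divisible only by $p$ and $q$. Since $1+z+\dots+z^{p-1}$ kills $W$ and $z$ has no non-zero fixed vector, we have:
\begin{equation}\label{Gfacts}
(wz^{\pm1})^p=1\ \text{ for all $w$ in $W$,}\quad\text{and the centralizer of $T$ in $G$ is $\langle z\rangle$.}
\end{equation}

Let $X$ be a curve over a base on which $pq$ is invertible and let $f$ be the projection to $X$ from the complement of the diagonal in $X\times X$. By \cite[XIII, Cor.\ 2.9]{SGA1}, the sheaf of sets $R^1f_*G$ is locally constant and constructible, and it commutes with base change.

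\begin{Def}
The {\em Parshin cover} $H\to X$ is the finite \'etale cover representing $R^1f_*G$. Its points above a geometric point $t$ are the isomorphism classes of $G$-torsors on the complement of $t$ in its geometric fiber.
\end{Def}

\begin{prop}\label{mono}
If $X_{/\C}$ has genus $g\ge2$, then $\cS_{g-1}$ is a subquotient of the monodromy group $\Delta$ of $H\to X$.
\end{prop}

\proof
The fiber over $t$ is $\Hom(\pi_1(X-\{t\}),G)$ modulo conjugation, and $\pi_1(X,t)$ acts on it by point-pushing. Cut $X$ along a simple closed curve into a surface $X'$ of genus $g-1$ and a surface of genus one containing $t$. Take the base point on that curve. Then $\pi_1(X-\{t\})$ is the free product of $\pi_1(X')$ and the free group on standard generators $a_0,b_0$ of the genus one part.

For $\phi$ in $\Phi=\Hom(H_1(X',\Z),W)$, let $\rho_\phi$ agree with $\phi$ on $\pi_1(X')$ and send $a_0,b_0$ to $\alpha,\beta$. Since $W$ is abelian, $\rho_\phi$ sends a small loop about $t$ to $z^{\pm1}$. By (\ref{Gfacts}), the map $\phi\mapsto\rho_\phi$ identifies $\Phi/\langle z\rangle$ with a subset of the fiber.

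Let $a$ be a non-separating simple closed curve in $X'$. Choose a simple closed curve $b$ which, together with $a$, bounds an annulus containing $t$. Pushing $t$ around the annulus gives the product $T_aT_b^{-1}$ of commuting Dehn twists \cite[Fact 4.7]{FM}. In $X-\{t\}$, the curve $b$ is freely homotopic to a product of conjugates of $a^{\pm1}$ and of a loop about $t$. Hence $\rho_\phi(b)$ lies in $Wz^{\pm1}$ and $\rho_\phi(b)^p=1$. It follows that $T_b^p$ fixes the class of every $\rho_\phi$.

The twist $T_a$ is supported in $X'$ and acts on $\Phi$ through the transvection $\tau_a$ of $H_1(X',\F_q)$. So the element $(T_aT_b^{-1})^p$ of $\Delta$ preserves $\Phi/\langle z\rangle$ and acts there as $\tau_a^p$. The $\tau_a$ generate $\SP_{2g-2}(\F_q)$ and have order $q$, so their $p$-th powers also generate it. Thus a subgroup of $\Delta$ maps onto the image of $\SP_{2g-2}(\F_q)$ in the permutations of $\Phi/\langle z\rangle$.

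Finally, let $\cS_{g-1}\subset\SP_{2g-2}(\F_q)$ permute the standard hyperbolic planes. A non-zero $\phi$ supported on the $i$-th plane is moved out of its $\langle z\rangle$-orbit by every permutation that moves $i$. So $\cS_{g-1}$ acts faithfully. \qed

\subsection{Torsion}

\begin{prop}\label{tors}
Let $S$ contain $p$ and $q$. Let $X$ be a curve of genus $g\ge2$ over $\Z_S$ with a section $P$, and let $L$ be a number field over which the fiber $H_P$ splits. For each $m\le g-1$, there are abelian schemes over $\cO_{L,S}$ containing $\Mu_m$ and $\Z/m\Z$ respectively. They are isogenous to a factor of the Jacobian of a component of a fiber power of $H_L$ over $X_L$.
\end{prop}

\proof
The group $\pi_1(X_L)$ is generated by the geometric fundamental group and the image of the section given by $P$. The latter acts trivially on the fiber of $H$, so the monodromy group over $\cO_{L,S}$ is still $\Delta$. The associated $\Delta$-torsor $Y\to X_{\cO_{L,S}}$ is a component of a fiber power of $H$. It is smooth and projective with geometrically connected generic fiber, so it is a curve over $\cO_{L,S}$.

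By Proposition \ref{mono}, a subquotient of $\Delta$ has an element of order $m$, and so $\Delta$ has one, say $\sigma$. Apply Lemma \ref{mu} to $Y\to Y/\langle\sigma\rangle$. \qed

\medskip

\noindent{\em Proof of Theorem \ref{two}.}
Put $S=\{p,q\}$. The Fermat curve $x^{p^n}+y^{p^n}=w^{p^n}$ is smooth over $\Z_S$, has the section $P=(1:0:1)$ and has genus greater than $m$ for large $n$. As $H_P$ is finite \'etale over $\Z_S$, so is $\cO_{L,S}$ for its splitting field $L$. By Proposition \ref{tors} and Remark \ref{weil}, both $\Z/m\Z$ and $\Mu_m$ lie in abelian schemes over $\Z_S$. Taking products, the same is true of every finite constant or diagonalizable commutative group scheme. Lemma \ref{walk} now gives (ii).

In (i), the group scheme becomes constant or diagonalizable on a finite \'etale cover of the base. Pull back the abelian schemes just found and use Remark \ref{weil} again. \qed

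\section{A tower of curves}\label{Tow}

From now on, $G$ is the group of Notation \ref{G} for $p=2$ and $q=3$. For $v=2,3$, let $\theta$ be as in Lemma \ref{ann}. Fix an integer $c$ so large that, for both values of $v$, there are $\rho,\tau_1,\tau_2$ in $|\Q_v^\times|$ with
\begin{equation}\label{radii}
v^{-c}/|4|_v<\rho<\theta\tau_1,\qquad\tau_1/\theta<\theta\tau_2,\qquad\tau_2/\theta<1.
\end{equation}

\subsection{Branch points}

\begin{lem}\label{twins}
There are a constant $\kappa$ and arbitrarily large integers $d$ for which some set $\Sigma$ of $4d$ integers in $[1,\kappa d]$ has the following properties.
\begin{enumerate}[{\rm i)}]
\item For $v=2,3$, there are $\delta$ in $|\Q_v^\times|$ and a partition of $\Sigma$ into pairs $\{e_i,e_i'\}$, called {\em $v$-twins}, with $|e_i-e_i'|_v=v^{-c}\delta$ and $|e_i-e_j|_v>\delta$ for $i\ne j$.
\item The subsets of $\Sigma$ that are both unions of $2$-twins and unions of $3$-twins form an $\F_2$-space of dimension $d$.
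\end{enumerate}
\end{lem}

\proof
Since $\log2/\log3$ is irrational, we can find large powers $u_2$ of $2$ and $u_3$ of $3$ with $u_2/u_3$ as close to $\sqrt2$ as we wish. Put $\epsilon_v=v^cu_v$. Then $\epsilon_2/u_3$ and $\epsilon_3/u_2$ stay at distance at least $2\eta$ from $\Z$, for some $\eta>0$ depending only on $c$. Let $d=\lfloor\eta u_3\rfloor$ and
$$
\Sigma=\{a+i\epsilon_2+j\epsilon_3\ |\ 1\le a\le d,\ \ i,j\in\{0,1\}\}.
$$
The $2d$ integers $e=a+j\epsilon_3$ are distinct modulo $u_2$. So the pairs $\{e,e+\epsilon_2\}$ satisfy (i) for $v=2$, with $\delta=|u_2|_2$. The case $v=3$ is symmetric. The subsets in (ii) are the unions of the $d$ quadruples with fixed $a$. \qed

\begin{Not}
Let $S$ be the set of primes up to $\kappa d$. Write $X$ for the curve $y^2=\prod_{e\in\Sigma}(x-e)$, which is smooth over $\Z_S$. Let $\Pi$ be the Galois group of the maximal pro-$2$ cover of $\bP^1_{\overline\Q}$ branched only at $\Sigma$, with indices at most $2$, based at $\infty$. It has the pro-$2$ presentation
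$$
\Pi=\langle\,s_e,\ e\in\Sigma\ |\ s_e^2=1,\ \textstyle\prod s_e=1\,\rangle .
$$
\end{Not}

Fix $v\in\{2,3\}$ and multiply $\rho,\tau_1,\tau_2$ by $\delta$. We recall the patching construction of Harbater \cite{Har}, in the analytic form of \cite{Liu}. The line over $\Q_v$ is covered by the disjoint discs $|x-e_i|\le\delta$ and by the affinoid $U$ on which all $|x-e_i|\ge\rho$. By (\ref{radii}), the double cover
\begin{equation}\label{conic}
y^2=(x-e_i)(x-e_i')
\end{equation}
splits over $|x-e_i|\ge\rho$. Fix one such splitting for each $i$.

Let $\Lambda_v$ be the free pro-$2$ product of $2d$ groups $\langle w_i\rangle$ of order $2$. Given a finite quotient of $\Lambda_v$, glue its trivial torsor on $U$ to the cover of the $i$-th disc induced from (\ref{conic}) along $w_i$, for each $i$. The result is a geometrically connected Galois cover of $\bP^1_{\Q_v}$ in which $\infty$ splits completely. We call it a {\em patched cover}. The construction is compatible with quotients, so it defines a surjection $\Pi\to\Lambda_v$. It sends $s_{e_i}$ and $s_{e_i'}$ to conjugates of $w_i$.

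For $v\ge5$ in $S$, let $\cP_v$ be obtained from $\bP^1_{\Z_v}$ by blowing up the points at which sections in $\Sigma$ meet, until they are disjoint. It is regular and semistable. There is one blow-up for each class modulo a power of $v$ that contains two points of $\Sigma$, and so at most $2d$ for each power $v^j\le\kappa d$. Altogether, the special fibers of these $\cP_v$ have $O(d^2/\log d)$ components.

\subsection{Counting relations}

\begin{prop}\label{tower}
For suitable $d$, there are curves $X_n$ over $\Z_S$ of unbounded genus, finite \'etale over $X$, with the following properties.
\begin{enumerate}[{\rm i)}]
\item Over $\Q$, the map $X_n\to\bP^1$ is Galois and $\infty$ splits completely.
\item For $v=2,3$, it becomes a patched cover over $\Q_v$.
\item For $v\ge5$ in $S$, it is tamely ramified, with index at most $2$, along each component of the special fiber of $\cP_v$.
\end{enumerate}
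\end{prop}

\proof
The base point $\infty$ gives an action of $G_\Q$ on $\Pi$, unramified outside $S$ by Grothendieck's specialization theorem. The action on the Frattini quotient is trivial, since the points of $\Sigma$ are rational. So $G_\Q$ acts through the Galois group of the maximal pro-$2$ extension unramified outside $S\cup\{\infty\}$, which has $|S|+1$ generators $\sigma$.

Let $\Pi_0$ be the quotient of $\Pi$ by the $4d(|S|+1)$ relations $\sigma(s_e)=s_e$. This is the quotient of $\Pi\rtimes G_\Q$ by the normal closure of $G_\Q$. Its finite quotients therefore give geometrically connected Galois covers of $\bP^1_\Q$ in which $\infty$ splits completely.

Form a quotient $\Gamma$ of $\Pi_0$ by imposing two more kinds of relations. First, kill the kernel of $\Pi\to\Lambda_v$ for $v=2,3$. By inflation-restriction, each kernel is normally generated by at most
$$
\dim H^1(\Pi,\F_2)+\dim H^2(\Lambda_v,\F_2)\le6d
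$$
elements. Second, for each component of the special fiber of each $\cP_v$, kill the square of a generator of an inertia group in $\Pi_0$. Such a group is procyclic because $v$ is odd.

Since $|S|=O(d/\log d)$, the resulting presentation of $\Gamma$ has $O(d^2/\log d)$ relations. This bounds $\dim H^2(\Gamma,\F_2)$. The quadratic characters of $\Pi$ correspond to the subsets of $\Sigma$ of even order, and those coming from $\Lambda_v$ to the unions of $v$-twins. The other relations lie in the Frattini subgroup. Hence $\dim H^1(\Gamma,\F_2)=d$ by Lemma \ref{twins}(ii). A non-trivial finite $2$-group has $\dim H^2>\frac14(\dim H^1)^2$, by the Golod--Shafarevich theorem \cite[III, \S9]{NSW}. So $\Gamma$ is infinite for large $d$.

The character attached to $\Sigma$ itself factors through $\Gamma$ and defines $X$. Take finite quotients of $\Gamma$ of unbounded order through which it factors, and let $X_n$ be the associated covers. Then $X_n\to X$ is \'etale over $\Q$, and (i) and (iii) hold.

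Two geometrically connected pointed covers which are isomorphic over an algebraic closure are isomorphic over the ground field. This gives (ii). It also shows that $X_n\to X$ extends to an \'etale cover at each prime $r\notin S$. Indeed, the geometric cover is Galois of $2$-power degree, so it comes from a pointed \'etale cover of $X$ over the strict henselization of $\Z_r$ by \cite[X, Cor.\ 3.9]{SGA1}. \qed

\section{Semistability}\label{Sem}

Fix $d$ and the curves $X_n$ of Proposition \ref{tower}. Let $P_n$ be a section of $X_n$ above $\infty$ and let $H_n\to X_n$ be the Parshin cover. For each $v$ in $S$, we shall find a finite extension $k_v/\Q_v$, {\em independent of $n$}, satisfying the following condition.

\medskip

\noindent\fbox{\bf S} {\bf 1}. The inertia group of $k_v$ acts unipotently on the first $\ell$-adic cohomology, $\ell\ne v$, of every fiber power of $H_n$ over $X_n$.

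\hspace{5pt}{\bf 2}. The fiber of $H_n$ over $P_n$ is unramified over $k_v$.

\subsection{The tame primes}

\begin{prop}\label{tame}
For $v\ge5$ in $S$, condition {\bf S} holds with $k_v=\Q_v(v^{1/e})$, where $e=2|G|$.
\end{prop}

\proof
By Proposition \ref{tower}(iii) and Lemma \ref{abh}, the normalization $\cX_n$ of $\cP_v$ in $X_n$ over $\Q_v(\sqrt v)$ is semistable. Let $F_0$ be the fraction field of the completed strict henselization of $\cP_v$ at a generic point of its special fiber, and let $R$ be the valuation ring of $F=F_0(\sqrt v)$. Each point $t$ of $X_n$ above the tautological $F_0$-point of $\bP^1$ is rational over $F$. It extends to a section of $\cX_{n,R}$, which lies in the smooth locus because it specializes to a generic point of the special fiber of $\cX_n$.

By Lemma \ref{adm}, all points of $H_n$ above $t$ are rational over $F_0(v^{1/e})$. Thus $H_n$ and its fiber powers over $X_n$, viewed as covers of $\bP^1$, are tame along the special fiber of $\cP_v$ with indices dividing $e$. Their index along $\Sigma$ is $2$, and $\infty$ is a section disjoint from $\Sigma$. Lemma \ref{abh} applies. \qed

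\subsection{The primes 2 and 3}

\begin{prop}\label{wild}
Let $v=2$ or $3$. For each $b$ in $X_{\Q_v}^{\an}$, there is a neighborhood on which all the covers $H_n\to X$ split.
\end{prop}

\proof
Let $t\in X(\Omega)$ be the geometric point attached to $b$. For $\tau$ in $\{\tau_1,\tau_2\}$, call the annuli $\theta\tau\le|x-e_i|\le\tau/\theta$ the {\em collars} of radius $\tau$. All the collars are disjoint by (\ref{radii}). Choose $\tau$ so that $x(t)$ lies in no collar of radius $\tau$.

Cover the line by the discs $|x-e_i|\le\tau$ and the affinoid on which all $|x-e_i|\ge\tau$. The connected components of their preimages in $X_n$ will be called {\em pieces}. Since $X_n$ is a patched cover dominating $X$, it has the following structure.
\begin{enumerate}[i)]
\item Each piece of $X_n$ maps isomorphically onto a piece of $X$, and each collar splits completely in $X_n$.
\item Each piece $E$ of $X$ is the complement of finitely many open discs in a curve $\overline E$ of genus zero, namely the $x$-line or the conic (\ref{conic}). The centers of the discs are the $e_i$ in the first case and the two points at infinity in the second.
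\item Pieces meet only along boundary circles, each of which lies over some $|x-e_i|=\tau$ and belongs to exactly two pieces.
\end{enumerate}
The point $b$ is interior to one piece $E_0$ of $X$.

A point of $H_n$ above $t$ consists of a lift $t_n$ of $t$ to $X_n$ and a $G$-cover $Z$ of $X_{n,\Omega}$, branched at most at $t_n$. The cover is \'etale over all the lifted collars. By Lemma \ref{ann}, it is of Kummer type on each boundary circle. So its restriction to a piece $E$ extends over the missing discs, with branching only at their centers, and the extension is algebraic by GAGA. We conclude that this restriction comes from one of the following:
\begin{enumerate}[a)]
\item a $G$-cover of some $\overline E_\Omega$, branched at most at the centers, or
\item a $G$-cover of $\overline E_{0,\Omega}$, branched at most at the centers and at $t$.
\end{enumerate}
Case (b) is used for the piece containing $t_n$ and case (a) for all the others. Fundamental groups of curves in characteristic zero are finitely generated, so this list is {\em finite}. It depends on $b$, but not on $n$.

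We now choose a neighborhood $V$ of $t$, mapping into the interior of $E_0$, over which the whole list spreads out. The covers in (a) are defined over a finite extension of $\Q_v$ and give constant families. By \cite[XIII, Cor.\ 2.9]{SGA1}, the torsor underlying a cover in (b) deforms over an \'etale neighborhood of $t$ in $\overline E_0$, with the point $t$ moving. Normalization then gives a finite $G$-cover, whose fiber at $t$ is the given one by Abhyankar's lemma. So, for suitable $V$, each member of the list extends to a $G$-cover of $E\times V$. It is a torsor in case (a), and a torsor off the graph of $V\to E_0$ in case (b).

There are only finitely many isomorphisms between the restrictions of two members of the list to a common boundary circle over $\Omega$. Each is a section of a finite \'etale cover. By Lemma \ref{spread}, we may shrink $V$ so that they all extend over the product of the circle with $V$. This completes the choice of $V$.

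Return to the point $(t_n,Z)$ of $H_n$. By (i), the map $V\to E_0$ lifts to a map $V\to X_n^{\an}$ through $t_n$. The cover $Z$ is glued from members of the list by isomorphisms on the boundary circles. Glue the corresponding families by the extended isomorphisms; by (iii), there is no cocycle condition. We obtain a finite $G$-cover of $X_n^{\an}\times V$ which is a torsor off the graph of $V\to X_n^{\an}$ and has fiber $Z$ at $t$. It is algebraic over $\cO(V)$, by relative GAGA \cite{Kop}. Hence it defines a morphism $\Spec\cO(V)\to H_n$ over $X$, passing through $(t_n,Z)$.

Thus the finite \'etale cover $H_n\times_XV\to V$ has a section through every point of one geometric fiber. Since $V$ is connected, it is split. \qed

\begin{cor}\label{wildcor}
For $v=2,3$, condition {\bf S} holds for some $k_v$.
\end{cor}

\proof
The fiber powers of the $H_n$ over the $X_n$ split on the same neighborhoods as the $H_n$, so Lemma \ref{unif} gives {\bf S1}. For {\bf S2}, apply the proposition to the two points of $X(\Q_v)$ above $\infty$. The fibers of all the $H_n$ over them split over one finite extension of $\Q_v$. \qed

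\subsection{Proof of Theorem \ref{main}}

Condition {\bf S} persists when $k_v$ is enlarged, so we may assume that each $k_v/\Q_v$ is Galois. By weak approximation and Krasner's lemma, there is a number field $K$ all of whose completions above $v$ contain $k_v$, for each $v$ in $S$.

Given $m$, choose $n$ so that the genus of $X_n$ exceeds $m$. Let $L$ be the splitting field over $K$ of the fiber of $H_n$ above $P_n$. Then $L/K$ is unramified outside $S$ because $H_n\to X_n$ is \'etale over $\Z_S$. It is unramified at the places over $S$ by {\bf S2}.

Proposition \ref{tors} provides an abelian variety $B_{/L}$, good outside $S$, with an $L$-rational point of order $m$. It is isogenous to a factor of the Jacobian of a component of a fiber power of $H_n$. By {\bf S1}, inertia at the places over $S$ acts unipotently on its Tate module, so $B$ is semistable by Grothendieck's criterion \cite[IX, 3.5]{SGA7}.

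By Remark \ref{weil}, $A=\Res_{L/K}B$ is semistable and good outside $S$. Moreover, $A(K)=B(L)$ contains a point of order $m$. For a general finite abelian group $M$, take a product of such varieties. \qed

\end{document}
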